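# A short proof of the Liu–Ge–Ye bound on the diameter of polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ge and Ye proved that a pointed $d$-dimensional polyhedron with $n$ facets has diameter at most $(n-d)^{\log_2 G_d}$, where $G_d=(4\ln 2+o(1))\,d/(\ln d)^2$. We derive this from the Kalai–Kleitman recurrence by two inductions of a few lines each. The proof gives the same constant and an explicit exponent in every dimension. A proof of the recurrence is included, so only textbook facts about polyhedra are assumed.

## 1. Introduction

Let $\Delta(d,n)$ be the largest graph diameter of a pointed $d$-dimensional polyhedron with $n$ facets. We write $\log$ for $\log_2$.

**Previous results.** Kalai and Kleitman [4] proved $\Delta(d,n)\le n^{\log d+2}$. Todd [9] improved this to $(n-d)^{\log d}$, and Sukegawa [8] to $(n-d)^{\log O(d/\log d)}$. The best bound of this form known to me is the following.

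**Theorem 1** (Liu, Ge and Ye [6, Theorem 1]). *There is a sequence $G_d$, with $G_d=(4\ln 2+o(1))\,d/(\ln d)^2$ as $d\to\infty$, such that*
$$\Delta(d,n)\le (n-d)^{\log G_d}\qquad\text{for all } n\ge d\ge 4 .$$

To my knowledge, the proof in [6] is the only one so far. It expands an inequality of Gallagher and Kim [3] down to dimension three, where the Hirsch bound holds, and encodes the resulting terms as "curved paths". It estimates their number using a Gaussian sum and Stirling's formula, and maximizes the resulting exponent over six ranges of $\log(n/d)$. The case $n<2d$ and the small dimensions are then treated separately.

**What is new.** We give a direct inductive proof of the following explicit form of Theorem 1. It needs no path counting, series estimates, optimization over $n$, or results in dimension three.

**Theorem 2.** *Let $n\ge d\ge 2$, and let $p\ge 3$ be a real number such that*
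$$d\le \frac{\ln 2}{4}\,p\,(p-3)\,(2^p-2). \tag{1}$$
*Then $\Delta(d,n)\le (n-d)^p$.*

*Proof of Theorem 1 from Theorem 2.* The right side of (1) increases continuously from $0$ to $\infty$ on $[3,\infty)$. Let $p=p(d)$ give equality in (1), and put $G_d=2^p$. As $d\to\infty$, we have $p\to\infty$, and taking logarithms gives $\ln d\sim p\ln 2$. Hence
$$G_d\sim\frac{4d}{p^2\ln 2}\sim 4\ln 2\,\frac{d}{(\ln d)^2}.\qquad\square$$

**The idea, and credit.** We use the recurrence of Kalai and Kleitman [4] and the common-facet observation of Klee and Walkup [5]. Following Todd [9], we work with $m=n-d$. Mizuno and Sukegawa [7] observed that a bound of the form $c\,\alpha^d m^p$ propagates through the recurrence when $\alpha^{-1}+2^{1-p}\le1$.

The new step is to start their induction at $m=2^{p-2}$. There the dimension-free bound $2m^{(\log m+3)/2}$ allows the very small constant $c=2^{-p(p-3)/2}$. Condition (1) then ensures that $c\,\alpha^d\le 1$. The dimension-free bound is essentially [6, Theorem 2], and we prove it directly in Step 1 below.

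## 2. The classical recurrence

This section is the argument of [4, 5] in our notation. We use the following standard facts about a pointed polyhedron of dimension $d\ge1$ with $n$ facets. Its graph is connected, and each vertex lies on at least $d$ facets. Each facet is a pointed $(d-1)$-dimensional polyhedron with at most $n-1$ facets, and its graph is a subgraph of the whole graph. By convention, a point has no facets.

The *excess* of a pointed polyhedron is its number of facets minus its dimension. For an integer $d\ge0$ and a real number $x$, put
$$u(d,x)=1+\max\{\operatorname{diam}P:\ P\text{ pointed},\ \dim P\le d,\ \operatorname{excess}(P)\le 2^x\}.$$
The added $1$ removes the constant term from the recurrence, as when one counts layers in [1, 2]. The number $u(d,x)$ is finite, because the polyhedra concerned have boundedly many vertices. It is nondecreasing in $d$, and $u(0,x)=1$ and $u(1,x)\le2$.

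**Lemma 3.** *For all $d\ge1$ and all real $x$,*
$$u(d,x)=u(d-1,x)\qquad\text{if } d>2^x, \tag{A}$$
$$u(d,x)\le u(d-1,x)+2u(d,x-1). \tag{B}$$

*Proof.* Polyhedra of dimension less than $d$ are accounted for by $u(d-1,x)$. So let $P\subset\mathbb R^d$ be pointed and $d$-dimensional, with $n\le d+2^x$ facets, and let $v,w$ be vertices of $P$. Each facet has excess at most $2^x$, so two vertices on a common facet are at distance at most $u(d-1,x)-1$.

If $d>2^x$, then $n<2d$, so $v$ and $w$ lie on a common facet. This proves (A).

For (B), put $r=u(d,x-1)$. Call a facet *near* $v$ if it contains a vertex within distance $r$ of $v$. We claim that more than $n/2$ facets are near $v$. The same then holds for $w$, so some facet is near both. Thus $\operatorname{dist}(v,w)\le r+(u(d-1,x)-1)+r$, which is (B).

Suppose the claim fails. Let $Q\supseteq P$ be defined by the inequalities of the facets near $v$. If a vertex $z$ of $P$ is within distance $r$ of $v$, all facet inequalities tight at $z$ are kept. So $z$ is a vertex of $Q$, with the same edge directions. If its distance from $v$ is less than $r$, then $z$ also has the same neighbours in $Q$ as in $P$: its bounded edges in $P$ end at vertices of $Q$, and its unbounded edges stay unbounded. By induction on $j$, the graphs of $P$ and $Q$ therefore have the same vertices at distance $j$ from $v$, for $0\le j\le r$.

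Now $Q$ has excess at most $n/2-d\le 2^{x-1}$, so its diameter is less than $r$. Thus $Q$, and hence $P$, has no vertex at distance $r$ from $v$. By connectivity, every vertex of $P$ is within distance $r$ of $v$. So all $n$ facets are near $v$, a contradiction. $\square$

## 3. Proof of Theorem 2

We bound $\log u(d,x)$ first by a parabola $q$, and then with the help of its secant line $\ell$ of slope $p$:
$$q(x)=\frac{(x+1)(x+2)}2,\qquad \ell(x)=px-\frac{p(p-3)}2 .$$
Since $q(x)-\ell(x)=\tfrac12(x-p+2)(x-p+1)$, we have
$$q(x)\le \ell(x)\qquad\text{for } p-2\le x\le p-1. \tag{2}$$

**Step 1.** *For all $d\ge0$ and $x\ge-1$, we have $u(d,x)\le 2^{q(x)}$.*

Let $U(x)=\max_d u(d,x)$. By (A), $U(x)=u(M,x)$ with $M=\lfloor 2^x\rfloor$. In particular, $U(x)=1\le 2^{q(x)}$ for $-1\le x<0$. For $x\ge0$, summing (B) over $2\le d\le M$ and using $u(1,x)\le 2$ gives
$$U(x)\le 2+2(M-1)\,U(x-1)\le 2M\,U(x-1)\le 2^{x+1}\,U(x-1). \tag{3}$$
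Since $q(x)=q(x-1)+x+1$, the claim follows by induction on $\lfloor x\rfloor$.

**Step 2.** *Let $p>1$ and $\alpha=(1-2^{1-p})^{-1}$. For all $d\ge0$ and $x\ge p-2$, we have $u(d,x)\le\alpha^d\,2^{\ell(x)}$.*

For $d=0$, this holds because $\ell(x)\ge\ell(p-2)=p(p-1)/2>0$. For $x\le p-1$, it follows from Step 1 and (2), as $\alpha>1$. In all other cases, (B) and induction on $d+\lfloor x\rfloor$ give
$$u(d,x)\le \alpha^{d-1}2^{\ell(x)}+2\alpha^d\,2^{\ell(x)-p}
=\alpha^d\,2^{\ell(x)}\left(\alpha^{-1}+2^{1-p}\right)=\alpha^d\,2^{\ell(x)} .$$

**Conclusion.** Let $m=n-d$. If $m=0$ or $m=1$, Step 1 with $x=-1$ or $x=0$, respectively, gives $\Delta(d,n)\le m=m^p$. Otherwise put $x=\log m\ge1$. Since $\Delta(d,n)<u(d,x)$, it suffices to show that $u(d,x)\le 2^{px}$.

If $x\le p-2$, this follows from Step 1, because $q(x)=\frac{x+1}{2}\,(x+2)\le xp$.

If $x\ge p-2$, it follows from Step 2, because (1) gives
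$$\alpha^d=\Big(1+\frac{2}{2^p-2}\Big)^d\le\exp\Big(\frac{2d}{2^p-2}\Big)\le 2^{p(p-3)/2}.$$
This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 4. By-products

The same two steps give the bounds in the other three regimes of [6, Table 1]. Again let $m=n-d$.

**The excess bound** [6, Theorem 2]. For $m\ge1$, Step 1 gives
$$\Delta(d,n)<2\,m^{\frac12\log m+\frac32}.$$
Also, applying (3) exactly $L+1$ times, where $L=\lfloor\log m\rfloor$, gives $\Delta(d,n)<2m\cdot m^L2^{-L(L-1)/2}$. This is a single term of the bound $2m\sum_{j\ge0}m^j2^{-j(j-1)/2}$ stated there.

**Polynomially many facets.** Let $n=d^{1/\gamma+o(1)}$ as $d\to\infty$, with $0<\gamma<1$ fixed. For large $d$ we have $m\ge d/4$, so Step 2 applies with $p=\log d$. Here $\alpha^d=(1-2/d)^{-d}=O(1)$, and so
$$\Delta(d,n)\le O(1)\cdot m^{\log d}\,d^{-(\log d-3)/2}=m^{(1-\gamma/2+o(1))\log d}.$$

**The tail.** Suppose $(\ln n)/d\to\infty$. For each fixed $p>1$ we have $\alpha^d=n^{o(1)}$, so Step 2 gives $\Delta(d,n)\le n^{p+o(1)}$. Hence $\Delta(d,n)\le n^{1+o(1)}$.
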